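# An elementary proof of intrinsic-dimension rates for kernel methods on farthest-first partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamm and Steinwart showed that Gaussian kernel methods, trained separately on the cells of a farthest-first Voronoi partition, learn at rates governed by the fractal dimension of the data. We give a short, self-contained proof. The estimation error is controlled by a volume comparison, the exponential series, Markov's inequality and a union bound. The proof also needs fewer hypotheses: box-counting dimension replaces Assouad dimension, and no lower bound on the mass of balls is required.

## 1. Introduction

### The estimator

Let $P$ be a distribution on $X\times Y$, where $X\subset\mathbb R^d$. Assume that its marginal $\mu$ on $X$ has bounded support $S$. Let $N(\gamma)$ be the least number of closed balls of radius $\gamma$ that cover $S$. The sample $(x_i,y_i)_{i\le n}$ is i.i.d. with law $P$. We write $Ph$ and $P_nh$ for the mean and the sample mean of $h$.

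*Farthest-first traversal* sets $c_1=x_1$ and lets $c_j$ be a sample point farthest from $\{c_1,\dots,c_{j-1}\}$, for $j\le m$. Let $A_1,\dots,A_m$ be the Voronoi cells of these centres, with ties going to the smaller index. Let $H_\gamma(A)$ be the reproducing kernel Hilbert space (RKHS) of $e^{-|x-x'|^2/\gamma^2}$ on $A$. For a convex loss $L\ge0$, let $f_n$ minimize

$$\lambda\sum_{j=1}^m\|f|_{A_j}\|_{H_\gamma(A_j)}^2+\frac1n\sum_{i=1}^nL(y_i,f(x_i)).$$

The estimator $\hat f$ is $f_n$ clipped to $[-M,M]$. Given a Bayes function $f^*:X\to[-M,M]$, define the excess loss and the excess risk by

$$h_f(x,y)=L(y,f(x))-L(y,f^*(x)),\qquad \mathcal E(f)=Ph_f .$$

We abbreviate $G_t=2^{-t/2}\,\Gamma(\frac{t+d}2)/\Gamma(\frac d2)$.

### What was known

Hamm and Steinwart [HS] make three geometric assumptions (their Assumptions 2.2\* and 2.3):

- $S$ satisfies an Assouad covering condition with exponent $\varrho$.
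- The best covering radius $\varepsilon_j(S)$ of $j$ points of $S$ satisfies $C_S^{-1}j^{-1/\varrho}\le\varepsilon_j(S)\le C_Sj^{-1/\varrho}$, where $C_S\ge1$.
- Balls of radius $r\le\operatorname{diam}S$ centred in $S$ have mass at least $C_\mu^{-1}r^{\delta_\mu}$.

For least squares they assume that $Y\subset[-M,M]$ and that the regression function has a version $F\in C^{k,\beta}(\mathbb R^d)\cap L_2(\mathbb R^d)\cap L_\infty(\mathbb R^d)$. Put $\alpha=k+\beta$, and let $|F|_{k,\beta}$ be the largest $\beta$-Hölder constant of a partial derivative of order $k$.

Their Theorem 4.2 states that for $n\ge2$, $m\le n$, $\lambda<1$ and $\gamma\le m^{-1/\varrho}$, with probability at least $1-3e^{-\tau}$,

$$\begin{aligned}\mathcal E(\hat f)\le{}&9\cdot4^{k+1}\pi^{-d/2}\|F\|_2^2\,m\lambda\gamma^{-d}+9d^kG_\alpha^2|F|_{k,\beta}^2\gamma^{2\alpha}\\&+c_{m,n}K\lambda^{-1/\log n}\gamma^{-\varrho}\,\frac{\log^{d+1}n}n+c_3\frac\tau n .\end{aligned}\tag{1}$$

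Here $K$ is independent of $P,\lambda,\gamma,n,m$. The explicit constants satisfy

$$c_{m,n}\ge16M^2C_S^{\varrho+1},\qquad c_3\ge3456M^2+15(2^{k+1}\|F\|_\infty+M)^2 .$$

They deduce the rate $n^{-2\alpha/(2\alpha+\varrho)}\log^{d+1}n$ (Corollary 4.3) and show that hold-out validation attains it (Theorem 4.4). Theorem 5.4, Corollary 5.5 and Theorem 5.6 are the counterparts for the hinge loss.

I know of no other proof of these results. Fixed partitions are treated in [MS, TBMS, BS], and the unpartitioned estimator in [HS21]. Greedy partitions are studied in [CVCR], for a fixed design and a target inside the RKHS.

The proof in [HS] first shows that all cells are small with high probability. It then bounds expected entropy numbers of the localized RKHS, using the Gaussian entropy theorem of [HS21]. Finally it invokes [SC, Theorem 7.23], which rests on Talagrand's inequality, symmetrization, contraction, chaining and peeling. That theorem concerns a fixed RKHS. Here the space depends on the sample, a point the arXiv text of [HS] does not address.

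### What is new

We never show that the cells are small. The centres determine a set that contains the whole sample and splits into few patches of radius $\gamma$. On each patch the estimator is close to one of finitely many functions. Outside the set we charge the maximal loss, which costs nothing on the sample. A single union bound, over the centres and these functions, then controls the estimation error. The same union bound handles the dependence of the partition on the sample.

This gives the following results.

1. Inequality (1) holds with smaller explicit constants and with $K$ depending only on $d$ (Theorem 2).
2. The hinge-loss inequality holds (Theorem 3). One of its printed constants has to be corrected, as a counterexample in Section 4 shows.
3. All four rate statements hold assuming only $N(\gamma)\le C_N\gamma^{-\varrho}$ in place of the three geometric assumptions (Theorem 4). The restriction that $\delta_\mu$ imposed on the number of cells disappears.

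All of them follow from Theorem 1. It replaces the auxiliary Theorem C.7 of [HS], which we neither use nor reprove.

Several ingredients are classical. The separation property of the traversal is from [G]. The union bound over centres is sample compression [LW], used for Voronoi classifiers in [KSW]. Truncating the series of the Gaussian kernel is a standard way to cover its RKHS; see [K]. The approximating functions in Sections 3 and 4 are adapted from [ES, HS21] and [SS, SC].

We prove everything we need, apart from the basic description of an RKHS [SC, Theorem 4.21]:

> **(F)** Suppose that $\Phi$ maps $\mathbb R^d$ into a Hilbert space and $\langle\Phi(x),\Phi(x')\rangle=e^{-|x-x'|^2/\gamma^2}$. Then $H_\gamma(A)$ consists of the functions $f=\langle a,\Phi(\cdot)\rangle$ on $A$, and $\|f\|$ is the least norm of such an $a$.

## 2. The oracle inequality

Assume that clipping to $[-M,M]$ never increases the loss. Assume also that on $[-M,M]$ each $L(y,\cdot)$ is at most $B$ and is $2\sqrt B$-Lipschitz. Least squares qualifies with $B=4M^2$, and the hinge loss with $M=1$, $B=2$.

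For $v>0$ and $\delta\ge0$, call a function $h$ **$(v,\delta)$-regular** if

$$|h|\le v\quad\text{and}\quad Ph^2\le v(Ph+\delta).$$

Call the pair $(v,\delta)$ **admissible** if $v\ge B$ and $h_f$ is $(v,\delta)$-regular for every measurable $f:X\to[-M,M]$.

**Theorem 1.** *Let $n\ge2$, $m\ge1$, $0<\lambda\le1$ and $\gamma,\tau>0$. Put*

$$D=K_d\max\{m,N(\gamma)\}\log^{d+1}(n/\lambda),\qquad K_d=4(d+3)5^d11^{d+1}.$$

*Let $(v,\delta)$ be admissible, and fix $f_0\in H_\gamma(\mathbb R^d)$ such that $h_{f_0}$ is $(v_0,\delta)$-regular. Then, with probability at least $1-2e^{-\tau}$,*

$$\mathcal E(\hat f)\le2m\lambda\|f_0\|^2+3\mathcal E(f_0)+2\delta+\frac{vD+4(v+v_0)\tau}n .$$

The proof uses three lemmas. For any $c\in X^m$ define

$$r(c)=\min_{i\ne j}|c_i-c_j|,\qquad U_c=\{x\in S:\min_j|x-c_j|\le r(c)\},$$

with $r(c)=\infty$ if $m=1$.

**Lemma 1 (patches).** *(a) For the farthest-first centres, $U_c$ almost surely contains $x_1,\dots,x_n$.*

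*(b) For every $c\in X^m$, the set $U_c$ splits into at most $J=5^d\max\{m,N(\gamma)\}$ patches, each contained in one Voronoi cell and in one ball of radius $\gamma$.*

*Proof.* (a) Almost surely the sample lies in $S$. For a sample point $x$ and $i<j$, the choice of $c_j$ gives

$$\min_{l<j}|x-c_l|\le\min_{l<j}|c_j-c_l|\le|c_j-c_i|.$$

(b) Write $r=r(c)$. If $r\le\gamma$, take the $m$ sets $U_c\cap A_j$, with balls centred at $c_j$.

If $r>\gamma$, use a fixed Borel partition $Q_1,\dots,Q_{N(\gamma)}$ of $S$, where $Q_l$ lies within distance $\gamma$ of a point $z_l$. Take the sets $U_c\cap A_j\cap Q_l$ with $|c_j-z_l|\le2r$; for all other pairs $(j,l)$ this set is empty. For $m=1$ we are done. For $m\ge2$ and fixed $l$, the open balls of radius $r/2$ about these $c_j$ are disjoint and lie within distance $5r/2$ of $z_l$. Comparing volumes, there are at most $5^d$ of them. ∎

**Lemma 2 (one patch).** *Let $R>0$ and let $s\ge4$ be an integer. There is a set $\mathcal G$ of continuous functions on $\mathbb R^d$, with $\log|\mathcal G|\le(d+1)s^{d+1}$, that has the following property. For every $A\subset\mathbb R^d$, $z\in\mathbb R^d$ and $f\in H_\gamma(A)$ with $\|f\|\le R$, some $g\in\mathcal G$ satisfies*

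$$\Big|f(x)-g\Big(\frac{x-z}\gamma\Big)\Big|\le22\cdot2^{-s}R\qquad\text{for all }x\in A\text{ with }|x-z|\le\gamma .$$

*Proof.* For $\nu\in\mathbb N_0^d$ put $\phi_\nu(u)=e^{-|u|^2}(\sqrt2u)^\nu/\sqrt{\nu!}$. The exponential series gives

$$\sum_\nu\phi_\nu(u)\phi_\nu(u')=e^{-|u-u'|^2},\qquad\sum_\nu4^{|\nu|}\phi_\nu(u)^2=e^{6|u|^2}.$$

Set $u=(x-z)/\gamma$. The first identity shows that $|\phi_\nu|\le1$. Together with (F), it gives $f(x)=\sum_\nu a_\nu\phi_\nu(u)$ with $\sum a_\nu^2\le R^2$.

By the second identity and Cauchy–Schwarz, the terms with $|\nu|\ge s$ contribute at most $e^32^{-s}R$ when $|u|\le1$. Drop them. At most $s^d$ coefficients remain. Round each towards zero to a multiple of $2^{-s}s^{-d}R$. This adds an error of at most $2^{-s}R$, and $e^3+1<22$.

Let $\mathcal G$ consist of all such rounded sums. Each coefficient takes at most $3\cdot2^ss^d\le e^{(d+1)s}$ values, which gives the bound on $|\mathcal G|$. ∎

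**Lemma 3 (union bound).** *(a) If $h$ is $(v,\delta)$-regular, then with probability at least $1-e^{-\tau}$,*

$$2P_nh\le3Ph+\delta+4v\tau/n .$$

*(b) Let $m\ge0$ and let $\Theta$ be a finite set. For $c\in X^m$ and $\theta\in\Theta$, let $h_{c,\theta}$ be $(v,\delta)$-regular and jointly measurable in $(c,x,y)$. With probability at least $1-e^{-\tau}$, for all $\theta$ and all $m$-tuples $c$ of sample points,*

$$Ph_{c,\theta}\le2P_nh_{c,\theta}+\delta+\frac{4v}n\big(\log|\Theta|+m\log(en)+\tau\big).$$

*Proof.* Since $e^t\le1+t+t^2$ for $|t|\le1$, a regular $h$ satisfies

$$Pe^{\pm h/(2v)}\le1\pm\frac{Ph}{2v}+\frac{Ph+\delta}{4v}\le\exp\frac{\pm2Ph+Ph+\delta}{4v}.$$

So both of the functions

$$\psi_+=\exp\frac{2h-3Ph-\delta}{4v},\qquad\psi_-=\exp\frac{Ph-\delta-2h}{4v}$$

have mean at most $1$. Markov's inequality for $\prod_i\psi_+(x_i,y_i)$ gives (a).

For (b), fix $\theta$ and indices $i_1,\dots,i_m$. Put $c=(x_{i_1},\dots,x_{i_m})$ and $h=h_{c,\theta}$. Condition on the observations with these indices, which fixes $h$. In the product $\prod_i\psi_-(x_i,y_i)$, their factors are at most $e$ each, because $|h|\le v$. The other factors are independent with mean at most $1$. Hence the product has expectation at most $e^m$.

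By Markov's inequality, the product exceeds $|\Theta|(en)^me^\tau$ with probability at most $e^{-\tau}/(|\Theta|n^m)$. Sum over the $|\Theta|n^m$ choices and take logarithms. ∎

**Proof of Theorem 1.** Take $\mathcal G$ from Lemma 2 with

$$R=\sqrt{B/\lambda},\qquad s=\lceil\log_2(44n/\lambda)\rceil .$$

Since $n/\lambda\ge n\ge2$, we have $s\ge4$ and $\log(en)\le s\le11\log(n/\lambda)$.

*The family.* For $c\in X^m$, list the patches of Lemma 1 in the order of their indices, and let $p_i$ be the centre of the ball containing the $i$th patch. For $\theta=(g_1,\dots,g_J)\in\Theta=\mathcal G^J$, define $g$ on the $i$th patch as the clipped value of $g_i((x-p_i)/\gamma)$, and put $g=f^*$ outside $U_c$. Set

$$h_{c,\theta}=h_g+B\,\mathbf 1\{x\notin U_c\}.$$

This function is jointly measurable, since the patches depend on $c$ through finitely many inequalities between distances. Its two summands have disjoint supports. Hence $|h_{c,\theta}|\le B\le v$ and

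$$Ph_{c,\theta}^2=Ph_g^2+B^2\mu(X\setminus U_c)\le v(Ph_{c,\theta}+\delta).$$

So with probability at least $1-2e^{-\tau}$, Lemma 3(b) holds for this family and Lemma 3(a) holds for $h_{f_0}$. We work on this event.

*The estimator.* Let $c$ be the farthest-first centres. Comparing the objective at $f_n$ with its value at $0$ gives $\|f_n|_{A_j}\|\le R$ for all $j$. Apply Lemma 2 on each patch. Since clipping is $1$-Lipschitz, we obtain $h=h_{c,\theta}$ with

$$|h-h_{\hat f}|\le2\sqrt B\cdot22\cdot2^{-s}R\le B/n\qquad\text{whenever }x\in U_c .$$

Outside $U_c$ we have $h_{\hat f}\le B=h$, and no sample point lies there. Therefore

$$\mathcal E(\hat f)\le Ph+B/n,\qquad P_nh\le P_nh_{\hat f}+B/n .$$

Lemma 3(b) now gives

$$\begin{aligned}\mathcal E(\hat f)&\le2P_nh_{\hat f}+\delta+\frac{3B+4v\big((d+1)Js^{d+1}+ms+\tau\big)}n\\&\le2P_nh_{\hat f}+\delta+\frac{vD+4v\tau}n .\end{aligned}$$

Finally, clipping does not increase the loss, and restricting $f_0$ to a cell does not increase its norm. Comparing the objective at $f_n$ and at $f_0$, and then using Lemma 3(a), we get

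$$2P_nh_{\hat f}\le2m\lambda\|f_0\|^2+2P_nh_{f_0}\le2m\lambda\|f_0\|^2+3\mathcal E(f_0)+\delta+\frac{4v_0\tau}n .$$

The last two displays prove the theorem. ∎

### Gaussian smoothing

In both applications $f_0$ is a Gaussian average. Let $W\sim\mathcal N(0,\frac{\gamma^2}4I_d)$. Polar coordinates give $\mathbb E|W|^t=G_t\gamma^t$. Completing the square shows that

$$\Phi(x)=\Big(\frac4{\pi\gamma^2}\Big)^{d/4}e^{-2|x-\cdot|^2/\gamma^2}\in L_2(\mathbb R^d)$$

satisfies the hypothesis of (F). For $g\in L_2(\mathbb R^d)$ we have $\mathbb Eg(x+W)=(\pi\gamma^2)^{-d/4}\langle g,\Phi(x)\rangle$. Hence

$$\|\mathbb Eg(\cdot+jW)\|_{H_\gamma(\mathbb R^d)}\le(\pi\gamma^2)^{-d/4}\|g\|_2\tag{2}$$

for $j=1$. The bound also holds for $j>1$. Indeed, $jW$ has the law of $W$ plus an independent Gaussian vector, and averaging translates of $g$ does not increase its $L_2$ norm.

## 3. Least squares

**Theorem 2.** *Let $L(y,t)=(y-t)^2$, and let $Y$ and $F$ be as in Section 1. For $n,m,\lambda,\gamma,\tau,D$ as in Theorem 1, with probability at least $1-2e^{-\tau}$,*

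$$\begin{aligned}\mathcal E(\hat f)\le{}&2\cdot4^{k+1}\pi^{-d/2}\|F\|_2^2\,m\lambda\gamma^{-d}+3d^kG_\alpha^2|F|_{k,\beta}^2\gamma^{2\alpha}\\&+16M^2\frac Dn+\Big(96M^2+8(2^{k+1}\|F\|_\infty+M)^2\Big)\frac\tau n .\end{aligned}$$

*Proof.* Here $f^*=F$ holds $\mu$-almost everywhere, and

$$h_f=(f-f^*)(f+f^*-2y),\qquad Ph_f=\int(f-f^*)^2\,d\mu .$$

If $|f|\le M'$, both factors of $h_f$ are bounded by $M'+3M$, so $h_f$ is $((M'+3M)^2,0)$-regular. In particular, $(16M^2,0)$ is admissible.

Write $T_wF=F(\cdot+w)$ and set

$$f_0=F-\mathbb E(I-T_W)^{k+1}F=\sum_{j=1}^{k+1}(-1)^{j-1}\binom{k+1}j\,\mathbb EF(\cdot+jW).$$

Then $|f_0|\le M':=2^{k+1}\|F\|_\infty$, and (2) gives $\|f_0\|^2\le4^{k+1}\pi^{-d/2}\gamma^{-d}\|F\|_2^2$.

By the fundamental theorem of calculus,

$$(T_w-I)^kF(x)=\int_{[0,1]^k}(w\cdot\nabla)^kF\big(x+(t_1+\dots+t_k)w\big)\,dt .$$

The absolute values of the coefficients of $(w\cdot\nabla)^k$ sum to $\|w\|_1^k\le d^{k/2}|w|^k$. Taking one more difference gives $|(T_w-I)^{k+1}F|\le d^{k/2}|F|_{k,\beta}|w|^\alpha$. Thus

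$$\mathcal E(f_0)\le\sup|f_0-F|^2\le d^kG_\alpha^2|F|_{k,\beta}^2\gamma^{2\alpha}.$$

Apply Theorem 1 with $v=16M^2$, $\delta=0$ and $v_0=(M'+3M)^2\le2(M'+M)^2+8M^2$. ∎

**Deduction of (1).** Suppose that $\varepsilon_j(S)\le C_Sj^{-1/\varrho}$ for all $j$. For $\gamma\le1$, the choice $j=\lfloor(C_S/\gamma)^\varrho\rfloor+1$ gives $\varepsilon_j(S)<\gamma$. Hence

$$N(\gamma)\le2C_S^\varrho\gamma^{-\varrho}.\tag{3}$$

The condition $\gamma\le m^{-1/\varrho}$ says that $m\le\gamma^{-\varrho}$. The binomial theorem gives $(1+t)^{d+1}\le(d+1)!\,e^t$ for $t\ge0$. With $t=\log(1/\lambda)/\log n$ we obtain

$$D\le\Big[2(d+1)!\,K_d\,C_S^\varrho\,\lambda^{-1/\log n}\log^{d+1}n\Big]\gamma^{-\varrho}.\tag{4}$$

So each term in Theorem 2 is at most the corresponding term of (1), with $K=2(d+1)!\,K_d$. This proves [HS, Theorem 4.2].

## 4. Classification

Let $Y=\{-1,1\}$, $L(y,t)=\max\{0,1-yt\}$ and $\eta(x)=P(y=1\mid x)$. Put $X_\pm=\{x\in X:\pm(2\eta(x)-1)>0\}$. The Bayes function equals $\pm1$ on $X_\pm$. Let $\Delta(x)=\operatorname{dist}(x,X_\mp)$ for $x\in X_\pm$, and $\Delta(x)=0$ otherwise. As in [HS], assume that for some $q\in[0,\infty]$, some $\beta>0$ and all $t>0$,

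$$\mu(|2\eta-1|<t)\le(C_*t)^q,\qquad\int_{\{\Delta<t\}}|2\eta-1|\,d\mu\le C_{**}t^\beta .\tag{5}$$

Put $\omega=\frac{q+1}{q+2}$ and $c_*=C_*^{q/(q+2)}$. For $q=\infty$, the first condition means $|2\eta-1|\ge1/C_*$ almost surely, and $\omega=1$, $c_*=C_*$. Letting $t\downarrow1$ in (5) shows that $c_*\ge1$.

To keep track of constants, we use two more symbols:

- $\bar C=C_{**}$ if $\Delta\le2$ everywhere, and $\bar C=\max\{C_{**},2^{-\beta}\}$ otherwise. The second condition in (5) then holds for $\bar\Delta=\min\{\Delta,2\}$ with constant $\bar C$.
- $\kappa=1$ if the closure of $X_+\cup X_-$ is convex, and $\kappa=2$ otherwise.

**Theorem 3.** *Assume (5). For $n,m,\lambda,\gamma,\tau,D$ as in Theorem 1, with probability at least $1-2e^{-\tau}$,*

$$\mathcal E(\hat f)\le\frac{2\cdot3^dN(1)}{\Gamma(d/2+1)}\,m\lambda\gamma^{-d}+6\kappa^\beta G_\beta\bar C\gamma^\beta+6c_*\Big(\frac{D+8\tau}n\Big)^\omega .$$

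*Proof. Admissible pairs.* For $|f|\le1$ we have $|h_f|=|f-f^*|\le2$ and $Ph_f=\int|2\eta-1||f-f^*|\,d\mu$. Splitting according to whether $|2\eta-1|\ge t$ gives

$$Ph_f^2\le\frac2t\,Ph_f+4\mu(|2\eta-1|<t).$$

So for $0<t\le1$, the pair $v=2/t$, $\delta=2t\,\mu(|2\eta-1|<t)$ is admissible. Given $\xi\in(0,1]$, choose $t=\xi^{1-\omega}/c_*$. Then $v\xi=2c_*\xi^\omega$, and (5) gives $\delta\le2c_*\xi^\omega$. Hence

$$2\delta+v\xi\le6c_*\xi^\omega .\tag{6}$$

*The function $f_0$.* Let $O_\pm$ be the union of the open balls of radius $\bar\Delta(x)/\kappa$ about the points $x\in S\cap X_\pm$. We claim that a ball about $x\in X_+$ cannot meet a ball about $x'\in X_-$.

For $\kappa=2$, this holds because $|x-x'|\ge\max\{\Delta(x),\Delta(x')\}$. For $\kappa=1$, a nonempty intersection would meet the segment $[x,x']$. Being open, it would contain a point of $X_+\cup X_-$. But the first ball misses $X_-$ and the second misses $X_+$.

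Put $g=\mathbf 1_{O_+}-\mathbf 1_{O_-}$ and $f_0=\mathbb Eg(\cdot+W)$, so that $|f_0|\le1$. The function $g$ vanishes outside $N(1)$ balls of radius $3$. By (2),

$$\|f_0\|^2\le\frac{3^dN(1)}{\Gamma(d/2+1)}\gamma^{-d}.$$

For $x\in S\cap X_\pm$ we have $|f_0(x)-f^*(x)|\le2\Pr(\kappa|W|\ge\bar\Delta(x))$. Fubini's theorem gives

$$\mathcal E(f_0)\le2\,\mathbb E\int_{\{\bar\Delta\le\kappa|W|\}}|2\eta-1|\,d\mu\le2\bar C\kappa^\beta G_\beta\gamma^\beta .$$

Now let $\xi=(D+8\tau)/n$. If $\xi\le1$, apply Theorem 1 with $v_0=v$ and use (6). If $\xi>1$, the claim follows from $\mathcal E(\hat f)\le2$. ∎

**Comparison with [HS, Theorem 5.4].** The bound printed there, for $n^{-1/\varrho}\le\gamma\le m^{-1/\varrho}$, is

$$\begin{aligned}&\frac{9\cdot3^d}{\Gamma(d/2+1)}m\lambda\gamma^{-d}+18G_\beta C_{**}\gamma^\beta\\&\quad+c_{m,n}K\lambda^{-1/\log n}\Big(\frac{\gamma^{-\varrho}}n\Big)^\omega\log^{d+1}n+3c_*\Big(\frac{432\tau}n\Big)^\omega+\frac{30\tau}n,\end{aligned}$$

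where now $c_{m,n}\ge c_*C_S^{\varrho+1}$.

The last term of Theorem 3 is at most the second line, with $K=12(d+1)!\,K_d$. Indeed, $t\mapsto t^\omega$ is subadditive, the bracket in (4) is at least $1$, and $6\cdot8^\omega\le3\cdot432^\omega$ because $\omega\ge\frac12$.

Our first two terms are smaller than the printed ones when $X$ lies in a unit ball, both $X_\pm$ are nonempty, and $\kappa=1$. In general they agree up to the displayed factors, which do not depend on $n,m,\lambda,\gamma$ or $\tau$. The next two remarks concern only these constants.

*Remark 1: the printed first constant cannot hold for supports of arbitrary size.* Let $\mu$ be uniform on $X=[-R,R]$ and let $y=\operatorname{sign}x$. The assumptions of [HS] hold with $d=\varrho=\delta_\mu=q=\beta=C_*=1$ and $C_{**}=1/R$. Take $m=\gamma=1$ and $\lambda=R^{-1/2}$. As $n\to\infty$, the printed bound tends to a limit of order $R^{-1/2}$.

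On the other hand, $\|f_n\|^2\le1/\lambda$. The map $\Phi$ of Section 2 and Young's convolution inequality give $\int_X f_n^2\,dx\le\sqrt\pi\|f_n\|^2$. So for every sample,

$$\mathcal E(\hat f)\ge1-\int|f_n|\,d\mu\ge1-R^{-1/4}.$$

This contradicts the printed bound for large $R$.

*Remark 2: it suffices to change that one constant.* Let $W'$ have density proportional to $|\varphi|^2$, where $\varphi\ne0$ has a smooth, compactly supported Fourier transform. Rescale $W'$ so that $\bar C\,\mathbb E|2W'|^\beta\le3C_{**}G_\beta$. Using $f_0=\mathbb Eg(\cdot+\gamma W')$ in the proof gives the printed second term.

The characteristic function of $W'$ has compact support. Dividing Fourier transforms therefore gives $f_0=\mathbb E\tilde g(\cdot+W)$ with $\|\tilde g\|_2\le C\|g\|_2$, where $C=C(d,\beta,C_{**})$. By (2), only the first constant of Theorem 3 increases, by the factor $C^2$.

## 5. Rates and adaptivity

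The *hold-out estimator* of [HS] builds the partition and trains on the first $\lfloor n/2\rfloor+1$ observations. It allows a separate pair $(\lambda_j,\gamma_j)\in\Lambda_n\times\Gamma_n$ on each cell. It returns the clipped candidate with the least loss on the remaining observations.

For $m=\lceil n^\sigma\rceil$, the grids consist of powers $n^{-t}$. For $\Gamma_n$, the exponent $t$ runs through a $1/\log n$-net of $(0,1]$. For $\Lambda_n$, it runs through such a net of $[\sigma+1,\sigma+d]$ that contains $\sigma+d$. Both grids have $O(\log n)$ elements.

**Theorem 4.** *Assume $N(\gamma)\le C_N\gamma^{-\varrho}$ for $0<\gamma\le1$. In the setting of Theorem 2, put $(\zeta,\omega)=(2\alpha,1)$. In that of Theorem 3, put $(\zeta,\omega)=(\beta,\frac{q+1}{q+2})$. Let*

$$a=\frac\omega{\zeta+\varrho\omega},\qquad0\le\sigma\le a\varrho,\qquad m=\lceil n^\sigma\rceil .$$

*For every $\tau\ge1$, each of the following estimators has excess risk at most $C\tau\,n^{-a\zeta}\log^{d+1}n$ with probability at least $1-e^{-\tau}$:*

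1. *the estimator $\hat f$ with $\gamma=n^{-a}$ and $\lambda=n^{-b}$, for $n\ge2$ and $b\ge\sigma+a(d+\zeta)$;*
2. *the hold-out estimator, for $n\ge3$ and $\varrho\ge1$.*

*The constant $C$ depends only on $d$, the exponents (including $b$), $C_N$, and either $C_*,C_{**}$ or $M$ and upper bounds for $\|F\|_2$, $\|F\|_\infty$, $|F|_{k,\beta}$.*

In the two settings, the exponent $a\zeta$ equals

$$\frac{2\alpha}{2\alpha+\varrho}\qquad\text{and}\qquad\frac{\beta(q+1)}{\beta(q+2)+\varrho(q+1)} .$$

By (3), Theorem 4 contains Corollaries 4.3 and 5.5 and Theorems 4.4 and 5.6 of [HS]. Those results require $\sigma<\min\{a\varrho,\varrho/\delta_\mu\}$.

*Proof.* Below, $C$ may change from line to line. A failure probability of $4e^{-\tau}$ suffices, since we may replace $\tau$ by $\tau+\log4\le3\tau$.

*Part 1.* We allow any training size $l\ge2$ in $[n/2,n]$ and any $\gamma$ within a factor $e$ of $n^{-a}$. Then $\max\{m,N(\gamma)\}\le Cn^{a\varrho}$, so $D\le Cn^{a\varrho}\log^{d+1}n$. The condition on $b$ and the identity $\omega(1-a\varrho)=a\zeta$ give

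$$m\lambda\gamma^{-d}+\gamma^\zeta\le Cn^{-a\zeta},\qquad\Big(\frac{D+\tau}l\Big)^\omega\le C\tau\,n^{-a\zeta}\log^{d+1}n .$$

Now apply Theorem 2 or Theorem 3.

*Part 2.* Since $\varrho\ge1$ and $\omega\le1$, we have $a\le1$ and $a(d+\zeta)\le d$. So $b=\sigma+d$ is allowed in Part 1, and $\Gamma_n$ contains a width within a factor $e$ of $n^{-a}$. Let $f^\circ$ be the candidate that uses this pair on every cell. It obeys the required bound with probability at least $1-2e^{-\tau}$.

Condition on the training data. There are then at most $(|\Lambda_n||\Gamma_n|)^m$ fixed candidates, and $n'\ge n/4$ validation observations. Fix an admissible pair $(v,\delta)$. Apply Lemma 3(b), with no centres, to the excess losses of all candidates, and apply Lemma 3(a) to $h_{f^\circ}$. The selected function $\tilde f$ has no larger validation loss than $f^\circ$. So with probability at least $1-2e^{-\tau}$,

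$$\mathcal E(\tilde f)\le3\mathcal E(f^\circ)+2\delta+v\xi,$$

where

$$\xi=\frac{4m\log(|\Lambda_n||\Gamma_n|)+8\tau}{n'}\le C\tau\,n^{a\varrho-1}\log n .$$

If $\xi\le1$, we can choose the pair so that $2\delta+v\xi\le C\xi^\omega$. For least squares take $(16M^2,0)$, and for the hinge loss use (6). If $\xi>1$, then $\mathcal E(\tilde f)\le B\le B\xi^\omega$. In both cases $\xi^\omega\le C\tau\,n^{-a\zeta}\log n$, which completes the proof. ∎

## References

- [BS] I. Blaschzyk, I. Steinwart. Improved classification rates for localized SVMs. arXiv:1905.01502.
- [CVCR] L. Carratino, S. Vigogna, D. Calandriello, L. Rosasco. ParK: Sound and efficient kernel ridge regression by feature space partitions. NeurIPS 2021.
- [ES] M. Eberts, I. Steinwart. Optimal regression rates for SVMs using Gaussian kernels. *Electron. J. Stat.* 7 (2013).
- [G] T. F. Gonzalez. Clustering to minimize the maximum intercluster distance. *Theoret. Comput. Sci.* 38 (1985).
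- [HS] T. Hamm, I. Steinwart. Intrinsic dimension adaptive partitioning for kernel methods. arXiv:2107.07750 (2021). All numbering and comments refer to the arXiv text.
- [HS21] T. Hamm, I. Steinwart. Adaptive learning rates for support vector machines working on data with low intrinsic dimension. *Ann. Statist.* 49 (2021), 3153–3180.
- [K] T. Kühn. Covering numbers of Gaussian reproducing kernel Hilbert spaces. *J. Complexity* 27 (2011).
- [KSW] A. Kontorovich, S. Sabato, R. Weiss. Nearest-neighbor sample compression: efficiency, consistency, infinite dimensions. arXiv:1705.08184.
- [LW] N. Littlestone, M. Warmuth. Relating data compression and learnability. Manuscript, 1986.
- [MS] M. Meister, I. Steinwart. Optimal learning rates for localized SVMs. *J. Mach. Learn. Res.* 17 (2016).
- [SC] I. Steinwart, A. Christmann. *Support Vector Machines.* Springer, 2008.
- [SS] I. Steinwart, C. Scovel. Fast rates for support vector machines using Gaussian kernels. *Ann. Statist.* 35 (2007).
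- [TBMS] P. Thomann, I. Blaschzyk, M. Meister, I. Steinwart. Spatial decompositions for large scale SVMs. arXiv:1612.00374.
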